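\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\argmin}{\mathop{\arg\min}}

\title{On a short proof of asymptotic normality and optimal variance
for the desparsified lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of van de Geer,
B\"uhlmann, Ritov and Dezeure [\emph{Ann. Statist.} \textbf{42} (2014)
1166--1202], under its original sparsity conditions: in a linear model with
Gaussian design, the desparsified lasso is Gaussian up to a uniformly
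negligible remainder, and its normalized covariance converges to the precision
matrix. The proof uses no error bound for the nodewise lassos and no restricted
eigenvalue theorem for random matrices. In their place is one two-sided
inequality, which follows from the nonnegativity of a square and the definition
of a minimizer. The same inequality shows that the Gaussian approximation needs
no sparsity of the precision matrix.
\end{abstract}

\section{Introduction}

The lasso \cite{tibs} is well understood as a point estimator when the number
$p$ of variables exceeds the sample size $n$ \cite{brt,book}. For confidence
intervals and tests, a standard tool is its desparsified, or debiased, version
\cite{zz,gbrd,jm14}. This adds to the lasso a correction built from an
approximate inverse of the Gram matrix, usually obtained from $p$ ``nodewise''
lasso regressions of each column on the others \cite{mb}. The central result is
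Theorem~2.2 of van de Geer, B\"uhlmann, Ritov and Dezeure \cite{gbrd}. If the
regression vector has $o(\sqrt n/\log p)$ nonzero entries and each row of the
precision matrix has $o(n/\log p)$, then the corrected estimator is
asymptotically Gaussian with the covariance that least squares has in fixed
dimension.

Most of the work in that theorem concerns the nodewise regressions. The proof in
\cite{gbrd} shows that all $p$ of them estimate their population counterparts in
prediction norm, in $\ell_1$ and in $\ell_2$. Entrywise concentration of the
Gram matrix gives such oracle bounds only up to sparsity $o(\sqrt{n/\log p})$.
To reach $o(n/\log p)$, the proof invokes the restricted eigenvalue theorem of
\cite{rwy}, which rests on Gaussian comparison inequalities and concentration of
measure.

We show here that the estimation error of the nodewise regressions need not be
bounded at all. It is enough that their normalizing constants $\hat\tau_j^2$ are
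not too small and their coefficients $\hat\gamma_j$ are not too large. Both
facts can be read from
\begin{equation}\label{sandwich}
\tau_j^2-3\delta\ \le\ \hat\tau_j^2\ \le\
\tau_j^2+\delta+2\lambda_j\|\gamma_j\|_1-\lambda_j\|\hat\gamma_j\|_1 ,
\end{equation}
where $\tau_j^2$ and $\gamma_j$ are the population quantities, $\lambda_j$ is
the tuning parameter and $\delta\asymp\sqrt{\log(p)/n}$. Each side of
(\ref{sandwich}) takes one line to prove, and neither involves sparsity. The
rest of the argument consists of H\"older's inequality, a few lines for the
initial lasso, and one Chernoff bound. Every step is written out below. The
semiparametric interpretation of the limit and the extension to generalized
linear models are separate results of \cite{gbrd}, which we do not revisit.

\subsection{Related work}

The estimator is due to \cite{zz}. We take its decomposition into a Gaussian
term and a remainder, and the use of H\"older's inequality on the remainder,
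from \cite{zz,gbrd}.

The closest analysis is that of van de Geer \cite[Section~4]{vdg19}. For a
single coordinate, it replaces the oracle bounds for the nodewise lasso by a
``slow rate'' for its prediction error, under an $\ell_1$-condition on an
approximation of $\gamma_1$. The insight that an $\ell_1$-condition suffices for
the variance is therefore already in that paper. Here the prediction error bound
is dropped as well, the remainder is controlled without any condition on
$\gamma_j$, and all $p^2$ covariances follow from one identity.

Bounding a residual variance from above by the objective function and from below
by expanding a square is also a known device. See \cite[Section~1.4]{vdg14},
where the lower bound needs a condition on the $\ell_1$-norm of the true
coefficients, and the related consistency result in \cite{sz}. Our observation
is that $\hat\tau_j^2$ contains a penalty term which absorbs the whole cross
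term of the expansion, so that no such condition arises. We have not seen
(\ref{sandwich}) used in this way before.

Sparsity of the precision matrix has been removed earlier by changing the
procedure. Javanmard and Montanari \cite{jm14} define the approximate inverse by
a different convex program and use the restricted eigenvalue theorem of
\cite{rz}. The variance bounds in our Corollary~\ref{cor} parallel theirs. With
the square-root nodewise lasso, the Studentized remainder is controlled directly
by the optimality conditions; see \cite[Remark~2.1]{gbrd} and
\cite[Section~2.4]{vdg14}. Shinkyu and Sueishi \cite{ss} bound $1/\hat\tau_1^2$
for a smaller tuning parameter, using sparse eigenvalue conditions which they
verify for $p=\mathcal O(n)$. Less sparse regression vectors are treated in
\cite{jm18,bz}, and heavier tails in \cite{lmtw,vo}.

Our remaining ingredients are standard. Lemma~\ref{lem:lasso} combines the basic
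inequality for the lasso \cite{brt} with the entrywise perturbation argument of
\cite{vdgb09} and \cite[Section~6.12]{book}. The passage from $\ell_1$-norms of
rows to a sup-norm bound in Section~\ref{sec:pf1} adapts an argument of Cai, Liu
and Luo \cite{clime}. Lemma~\ref{lem:prob} is a form of Bernstein's inequality.

\subsection{Organization of the paper}

Section~\ref{sec:method} defines the estimator. Section~\ref{sec:fixed} states a
deterministic bound, and Section~\ref{sec:random} states the main theorem,
followed by its uniform version and comments on the assumptions. All proofs are
collected in Section~\ref{sec:proofs}.

\section{High-dimensional linear models}

The model is
\begin{equation}\label{model}
Y=\bx\beta^0+\eps ,
\end{equation}
where $\bx$ is an $n\times p$ matrix with columns $X_1,\dots,X_p$, and $p\ge2$.
Let $S_0$ be the support of $\beta^0$, let $s_0:=|S_0|$, and put
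$\hat\Sigma:=\bx^T\bx/n$. For a matrix $A$ we write $A_j$ for its $j$th row and
$\|A\|_\infty$ for its largest absolute entry. The matrix $\bx_{-j}$ is $\bx$
with $X_j$ deleted, and $e_j$ is the $j$th unit column vector.

\subsection{The method: The lasso and its correction}\label{sec:method}

Given a lasso estimator
\[
\hat\beta\in\argmin_{\beta\in\R^p}
\bigl(\|Y-\bx\beta\|_2^2/n+2\lambda\|\beta\|_1\bigr)
\]
and a $p\times p$ matrix $\hat\Theta$, the desparsified lasso is
$\hat b:=\hat\beta+\hat\Theta\bx^T(Y-\bx\hat\beta)/n$. Substituting
(\ref{model}) gives
\begin{equation}\label{decomp}
\sqrt n(\hat b-\beta^0)=W+\Delta,\qquad
W:=\hat\Theta\bx^T\eps/\sqrt n,\qquad
\Delta:=-\sqrt n\,(\hat\Theta\hat\Sigma-I)(\hat\beta-\beta^0).
\end{equation}
We write $\hat\Omega:=\hat\Theta\hat\Sigma\hat\Theta^T$.

\subsubsection{The nodewise regressions}

Throughout, $\hat\Theta$ is constructed as in \cite{gbrd}. For each $j$ take
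\begin{equation}\label{node}
\hat\gamma_j\in\argmin_{\gamma\in\R^{p-1}}
\bigl(\|X_j-\bx_{-j}\gamma\|_2^2/n+2\lambda_j\|\gamma\|_1\bigr).
\end{equation}
Minimizers need not be unique. Any measurable choice will do, with
$\hat\gamma_j$ depending on $\bx$ only. Let $\hat c_j\in\R^p$ have $1$ in
position $j$ and $-\hat\gamma_j$ in the other positions, so that $\bx\hat c_j$
is the residual in (\ref{node}). Define
\[
\hat\tau_j^2:=\hat c_j^T\hat\Sigma\hat c_j+\lambda_j\|\hat\gamma_j\|_1,
\qquad \hat\Theta_j:=\hat c_j^T/\hat\tau_j^2 .
\]
Note that $\hat\tau_j^2>0$ unless $X_j=0$.

The subgradient condition for (\ref{node}) reads
$\bx_{-j}^T\bx\hat c_j/n=\lambda_j\hat\kappa_j$, where
$\|\hat\kappa_j\|_\infty\le1$ and
$\hat\gamma_j^T\hat\kappa_j=\|\hat\gamma_j\|_1$. Since
$X_j=\bx\hat c_j+\bx_{-j}\hat\gamma_j$, it gives
$X_j^T\bx\hat c_j/n=\hat\tau_j^2$. Dividing both relations by $\hat\tau_j^2$
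yields
\begin{equation}\label{kkt}
(\hat\Theta\hat\Sigma)_{j,j}=1,\qquad
\|\hat\Theta_j\hat\Sigma-e_j^T\|_\infty\le\lambda_j/\hat\tau_j^2 .
\end{equation}

\subsection{A deterministic result for fixed design}\label{sec:fixed}

We compare $\hat\Sigma$ with a positive definite matrix $\Sigma$ satisfying the
following condition for some $M\ge1$.
\begin{itemize}
\item[(A1)] All eigenvalues of $\Sigma$ are at least $1/M$, and
$\max_j\Sigma_{j,j}\le M$.
\end{itemize}
Put $\Theta:=\Sigma^{-1}$, $\tau_j^2:=1/\Theta_{j,j}$ and
$c_j:=\tau_j^2\Theta_j^T$. The $j$th entry of $c_j$ is $1$, and we denote the
vector of its other entries by $-\gamma_j$. Then
\begin{equation}\label{pop}
\Sigma c_j=\tau_j^2e_j,\qquad c_j^T\Sigma c_j=\tau_j^2,\qquad
1/M\le\tau_j^2\le M .
\end{equation}
The two bounds follow from $\Theta_{j,j}\le M$ and from the Cauchy--Schwarz
inequality $\tau_j^2=e_j^T\Sigma c_j\le\Sigma_{j,j}^{1/2}\tau_j$.

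Our condition on the data is that some averages are within $\delta>0$ of their
population values.
\begin{itemize}
\item[(A2)] $\|\hat\Sigma-\Sigma\|_\infty\le\delta$ and
$\|\bx^T\eps/n\|_\infty\le\delta$, and for every $j$,
\[
\|\hat\Sigma c_j-\tau_j^2e_j\|_\infty\le\delta,\qquad
|c_j^T\hat\Sigma c_j-\tau_j^2|\le\delta .
\]
\end{itemize}

\begin{theorem}\label{th:fixed}
Assume \textup{(A1)}, \textup{(A2)} and $32M\delta\max(s_0,1)\le1$. Let
$\lambda\ge2\delta$ and $\min_j\lambda_j\ge2\delta$, and write
$\bar\lambda:=\max_j\lambda_j$. Then
\[
\|\Delta\|_\infty\le64M^2\sqrt n\,s_0\lambda\bar\lambda,\qquad
\|\hat\Omega-\Theta\|_\infty\le17M\bar\lambda\max_j\|\Theta_j\|_1 .
\]
\end{theorem}

We prove this in Section~\ref{sec:pf1}.

\subsection{Random design and the optimal variance}\label{sec:random}

Now let $p\ge n\to\infty$ with $\log(p)/n\to0$, as in \cite{gbrd}. Everything
except the constant $M$ may depend on $n$.
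\begin{itemize}
\item[(A3)] The rows of $\bx$ are i.i.d.\ Gaussian vectors, not necessarily
centered, and $\Sigma:=\EE\hat\Sigma$ satisfies (A1). The error
$\eps\sim\mathcal N_n(0,\sigma_\eps^2I)$ is independent of $\bx$, and
$\sigma_\eps^2\le M$.
\end{itemize}
These are the distributional hypotheses of \cite[Theorem~2.2]{gbrd}, with $M$ a
common bound for the three quantities assumed there to be $\mathcal O(1)$. Let
$s_j$ be the number of nonzero off-diagonal entries of $\Theta_j$, and from now
on set
\begin{equation}\label{delta}
\delta:=20M\sqrt{\log(p)/n}.
\end{equation}
The main result is the following.

\begin{theorem}\label{th:main}
Assume \textup{(A3)} and $s_0=o(\sqrt n/\log p)$. Let $\lambda$ and all
$\lambda_j$ be at least $2\delta$ and of order $\sqrt{\log(p)/n}$, uniformly in
$j$. Then
\begin{gather*}
\sqrt n(\hat b-\beta^0)=W+\Delta,\qquad
W\,|\,\bx\sim\mathcal N_p(0,\sigma_\eps^2\hat\Omega),\\
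\|\Delta\|_\infty=\mathcal O_\PP\bigl(s_0\log(p)/\sqrt n\bigr)=o_\PP(1).
\end{gather*}
If in addition $\max_{1\le j\le p}s_j=o(n/\log p)$, then
\[
\|\hat\Omega-\Sigma^{-1}\|_\infty
=\mathcal O_\PP\Bigl(\max_{1\le j\le p}\sqrt{(1+s_j)\log(p)/n}\Bigr)=o_\PP(1).
\]
\end{theorem}

The proof is in Section~\ref{sec:pf2}. The statement contains
\cite[Theorem~2.2]{gbrd}, where the condition on the $s_j$ is assumed for all of
the conclusions.

\subsubsection{Uniformity in the parameter}

Condition (A2) does not involve $\beta^0$, so the bounds hold uniformly over the
set $\mathcal B(s_0)$ of vectors with at most $s_0$ nonzero entries. This
recovers \cite[Corollary~2.1]{gbrd}. It also gives honest confidence intervals
without any sparsity of $\Theta$. Let $\Phi$ be the standard normal distribution
function.

\begin{corollary}\label{cor}
Assume the conditions of the first part of Theorem~\ref{th:main}. With
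probability tending to one,
\[
1/(2M)\le\hat\Omega_{j,j}\le\Theta_{j,j}+6M^2\delta\qquad\text{for all }j.
\]
If also $1/\sigma_\eps=\mathcal O(1)$, then
\[
\sup_{\beta^0\in\mathcal B(s_0)}\ \max_j\ \sup_{z\in\R}\
\Bigl|\PP_{\beta^0}\Bigl[\sqrt n(\hat b_j-\beta_j^0)\le
z\,\sigma_\eps\hat\Omega_{j,j}^{1/2}\Bigr]-\Phi(z)\Bigr|\to0 .
\]
\end{corollary}

See Section~\ref{sec:pfcor} for the proof.

\subsubsection{Comments on the assumptions}

The threshold $2\delta$ makes explicit the ``suitable'' tuning of \cite{gbrd}.
Apart from its effect on numerical constants, it serves only to ensure the usual
inequalities
\[
\lambda\ge2\|\bx^T\eps\|_\infty/n,\qquad
\lambda_j\ge2\|\bx_{-j}^T\bx c_j\|_\infty/n\quad(j=1,\dots,p).
\]
The same proof covers any tuning parameters of order $\sqrt{\log(p)/n}$ for
which these hold with probability tending to one.

The numbers $s_j$ enter only through a bound on $\|\Theta_j\|_1$, so the weaker
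condition $\max_j\|\Theta_j\|_1=o(\sqrt{n/\log p})$ is enough for the
convergence of $\hat\Omega$. Some condition is needed there, because the
limiting variance can be strictly smaller than $\Theta_{j,j}$ \cite{vdg19}.

\section{Proofs and auxiliary bounds}\label{sec:proofs}

Sections~\ref{sec:node}--\ref{sec:pf1} are deterministic and assume the
conditions of Theorem~\ref{th:fixed}.

\subsection{Bounds for $\hat\tau_j^2$ and $\|\hat\Theta_j\|_1$}\label{sec:node}

\begin{lemma}\label{lem:node}
For every $j$, inequality \textup{(\ref{sandwich})} holds, and
\[
\hat\tau_j^2\ge\tau_j^2/2,\qquad\|\hat\Theta_j\|_1\le6\|\Theta_j\|_1 .
\]
\end{lemma}

\begin{proof}
The $j$th entry of $\hat c_j$ is $1$, so (A2) gives
$\hat c_j^T\hat\Sigma c_j\ge\tau_j^2-\delta(1+\|\hat\gamma_j\|_1)$. Expanding
$(\hat c_j-c_j)^T\hat\Sigma(\hat c_j-c_j)\ge0$, we obtain
\[
\hat c_j^T\hat\Sigma\hat c_j\ \ge\ 2\hat c_j^T\hat\Sigma c_j-c_j^T\hat\Sigma c_j
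\ \ge\ \tau_j^2-3\delta-2\delta\|\hat\gamma_j\|_1 .
\]
Adding $\lambda_j\|\hat\gamma_j\|_1\ge2\delta\|\hat\gamma_j\|_1$ proves the left
half of (\ref{sandwich}). For the right half, the minimum value in (\ref{node})
is at most the value at $\gamma_j$:
\[
\hat\tau_j^2+\lambda_j\|\hat\gamma_j\|_1
\ \le\ c_j^T\hat\Sigma c_j+2\lambda_j\|\gamma_j\|_1
\ \le\ \tau_j^2+\delta+2\lambda_j\|\gamma_j\|_1 .
\]

Since $3\delta\le1/(2M)\le\tau_j^2/2$, the left half gives
$\hat\tau_j^2\ge\tau_j^2/2$. Comparing the two ends of (\ref{sandwich}) gives
$\|\hat\gamma_j\|_1\le4\delta/\lambda_j+2\|\gamma_j\|_1\le2\|c_j\|_1$. Hence
$\|\hat c_j\|_1\le3\|c_j\|_1$, and dividing by $\hat\tau_j^2\ge\tau_j^2/2$
proves the last claim.
\end{proof}

\subsection{A bound for $\|\hat\beta-\beta^0\|_1$}

\begin{lemma}\label{lem:lasso}
We have $\|\hat\beta-\beta^0\|_1\le32M\lambda s_0$.
\end{lemma}

\begin{proof}
Put $h:=\hat\beta-\beta^0$. Comparing the lasso objective at $\hat\beta$ and at
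$\beta^0$ gives
\[
h^T\hat\Sigma h\le2\eps^T\bx h/n+2\lambda(\|\beta^0\|_1-\|\hat\beta\|_1)
\le\lambda\|h\|_1+2\lambda(\|h_{S_0}\|_1-\|h_{S_0^c}\|_1).
\]
Therefore
$h^T\hat\Sigma h+\lambda\|h\|_1\le4\lambda\|h_{S_0}\|_1
\le4\lambda\sqrt{s_0}\|h\|_2$.
Both terms on the left are nonnegative, so each is at most the right side. By
(A1) and (A2),
\[
\|h\|_2^2/M\le h^T\Sigma h\le h^T\hat\Sigma h+\delta\|h\|_1^2
\le4\lambda\sqrt{s_0}\|h\|_2+16\delta s_0\|h\|_2^2 .
\]
As $16\delta s_0\le1/(2M)$, we get $\|h\|_2\le8M\lambda\sqrt{s_0}$, and then
$\|h\|_1\le4\sqrt{s_0}\|h\|_2\le32M\lambda s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}\label{sec:pf1}

Let $R:=\hat\Theta\hat\Sigma-I$ and $R_0:=\Theta\hat\Sigma-I$. By (\ref{kkt})
and Lemma~\ref{lem:node}, $\|R\|_\infty\le2M\bar\lambda$. The $j$th row of $R_0$
is $(\hat\Sigma c_j-\tau_j^2e_j)^T/\tau_j^2$, so
$\|R_0\|_\infty\le M\delta\le M\bar\lambda/2$.

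H\"older's inequality and Lemma~\ref{lem:lasso} give
\[
\|\Delta\|_\infty\le\sqrt n\,\|R\|_\infty\|\hat\beta-\beta^0\|_1
\le64M^2\sqrt n\,s_0\lambda\bar\lambda .
\]
For the covariance, add and subtract $\Theta\hat\Sigma\hat\Theta^T$ to get
\[
\hat\Omega-\Theta=(R-R_0)\hat\Theta^T+\Theta R^T .
\]
By H\"older's inequality and Lemma~\ref{lem:node}, the $(j,k)$ entry is in
absolute value at most
\[
\tfrac52M\bar\lambda\|\hat\Theta_k\|_1+2M\bar\lambda\|\Theta_j\|_1
\le17M\bar\lambda\max_l\|\Theta_l\|_1 .\tag*{$\square$}
\]

\subsection{Random design: A bound for the probability of (A2)}

\begin{lemma}\label{lem:prob}
Assume \textup{(A3)}, and suppose that $\delta$ in \textup{(\ref{delta})} is at
most $16M$. Then \textup{(A2)} holds with probability at least $1-6/p$.
\end{lemma}

\begin{proof}
By (\ref{pop}), condition (A2) consists of at most $2p^2+2p\le3p^2$ inequalities
of the form $|n^{-1}\sum_i\xi_i-\EE\xi|\le\delta$. In each, the $\xi_i$ are
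i.i.d.\ copies of a product $\xi=uv$, where $u$ and $v$ are first entries of
vectors among $X_k$, $\bx c_j$ and $\eps$. Thus $u$ and $v$ are Gaussian with
second moments at most $M$.

If $u\sim\mathcal N(m,\sigma^2)$ with $m^2+\sigma^2\le M$, then
\[
\EE e^{u^2/(4M)}=\Bigl(1-\frac{\sigma^2}{2M}\Bigr)^{-1/2}
\exp\Bigl(\frac{m^2}{4M-2\sigma^2}\Bigr)\le\sqrt{2e}<3 .
\]
Since $|\xi|\le(u^2+v^2)/2$, the Cauchy--Schwarz inequality gives
$\EE e^{|\xi|/(4M)}\le3$. For $|t|\le1/(4M)$, the exponential series now shows
that
\[
\EE e^{t\xi}\le1+t\EE\xi+(4Mt)^2\,\EE\bigl(e^{|\xi|/(4M)}-1\bigr)
\le\exp(t\EE\xi+32M^2t^2).
\]
By Markov's inequality with $t=\pm\delta/(64M^2)$, each of the inequalities
fails with probability at most $2\exp(-n\delta^2/(128M^2))\le2p^{-3}$. A union
bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pf2}

Almost surely no column of $\bx$ vanishes, so $\hat\Theta$ is defined and
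(\ref{decomp}) holds. Because $\hat\Theta$ is a function of $\bx$ and $\eps$ is
independent of $\bx$, we have
$W\,|\,\bx\sim\mathcal N_p(0,\sigma_\eps^2\hat\Omega)$.

The assumptions imply $\delta\max(s_0,1)\to0$. By Lemma~\ref{lem:prob}, for
large $n$ the bounds of Theorem~\ref{th:fixed} hold with probability at least
$1-6/p$. The first bound is $\mathcal O(s_0\log(p)/\sqrt n)$. In the second,
insert
\[
\|\Theta_j\|_1\le\sqrt{1+s_j}\,\|\Theta_j\|_2\le M\sqrt{1+s_j},
\]
which holds because $\Theta$ has operator norm at most $M$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor}}\label{sec:pfcor}

By (\ref{kkt}) and the Cauchy--Schwarz inequality,
$1=(\hat\Theta\hat\Sigma)_{j,j}^2\le\hat\Omega_{j,j}\hat\Sigma_{j,j}$. On the
event (A2), and for large $n$, this inequality and (\ref{sandwich}) give
\[
\frac1{2M}\le\frac1{\hat\Sigma_{j,j}}\le\hat\Omega_{j,j}
=\frac{\hat c_j^T\hat\Sigma\hat c_j}{\hat\tau_j^4}
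\le\frac1{\hat\tau_j^2}\le\frac1{\tau_j^2-3\delta}\le\Theta_{j,j}+6M^2\delta .
\]
The variable $W_j/(\sigma_\eps\hat\Omega_{j,j}^{1/2})$ is exactly standard
normal. On the same event,
\[
|\Delta_j|/(\sigma_\eps\hat\Omega_{j,j}^{1/2})\le
r_n:=64M^2\sqrt{2Mn}\,s_0\lambda\bar\lambda/\sigma_\eps
\]
for all $j$ and all $\beta^0\in\mathcal B(s_0)$. Since $\Phi$ is $1$-Lipschitz,
the supremum in the corollary is at most $r_n+6/p$, which tends to
zero.\hfill$\square$

\end{document}
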